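# The coarse Cartan–Hadamard theorem: the exact hypothesis, and sublinear errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya and Oguni proved that a proper coarsely convex space is coarsely homotopy equivalent to an open cone. We replace coarse convexity by a necessary and sufficient condition, and answer a question of Engel and Wulff. We then prove a homological Cartan–Hadamard theorem for every proper metric space whose asymptotic cones are CAT(0). As a consequence, all asymptotically CAT(0) groups satisfy the Novikov conjecture. This answers a question of Varisco and Zaremsky.

## 1. Introduction

### Definitions

We write |x| for the distance to a base point, and "controlled" for "bornologous". The open cone 𝒪M over a compact metric space M of diameter at most 1 consists of pairs (t,ξ) with t ≥ 0. The distance from (t,ξ) to (t′,ξ′) is |t−t′| + min(t,t′)d(ξ,ξ′).

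Let f,g: X→Y be coarse maps. A *wide homotopy* from f to g is a controlled map h: X×[0,∞)→Y such that:

- |h(x,t)|→∞ as |x|→∞, uniformly in t;
- h(x,0)=f(x), and h(x,t)=g(x) for t ≥ T(x), where T is bounded on bounded sets.

If T can be chosen controlled, h is a *coarse homotopy* in the sense of [FO]. We use the equivalence relations that these two notions generate.

Following [EW], a *combing* is a controlled map H: X×ℕ→X such that H₀(x)=o=Hₙ(o), and such that on each bounded set Hₙ=id for large n. It is:

- *proper* if |Hₙx|→∞ as min(n,|x|)→∞;
- *expanding* if there is D such that, for all R and n, we have d(Hₙx,Hₙx′) ≤ D whenever d(x,x′) ≤ R and |x| is large enough;
- *coherent* if d(HₘHₙx,Hₘx) is bounded over all x and all m ≤ n. Coherent combings are proper [EW, Lemma 2.7].

We say that H has *controlled length* if Hₙx=x for n ≥ T(x), with T controlled.

### Previous results

Fukaya and Oguni [FO], extending Higson and Roe [HR2], proved that a proper coarsely convex space is coarsely homotopy equivalent to the cone over its boundary. Hence it satisfies the coarse Baum–Connes conjecture.

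Coarsely convex spaces have coherent expanding combings [EW]. For any such combing, Engel and Wulff constructed a corona ∂_H X and proved that the coarse assembly map is injective. They asked which additional conditions make X coarsely homotopy equivalent to the cone over ∂_H X [EW, Question 8.4]. Lange [La] has since classified the cones themselves in terms of strong shape.

A space is *asymptotically CAT(0)* if all its asymptotic cones, for arbitrary base points and scales, are CAT(0) (Kar [Ka]). For geodesic spaces this means that the CAT(0) inequality holds up to an error sublinear in the size of the triangle.

Varisco and Zaremsky [VZ] proved that groups acting geometrically on such geodesic spaces have finite universal spaces for proper actions. They asked whether these groups satisfy the Novikov conjecture, among other conjectures. Durham, Minsky and Sisto [DMS] construct 𝒵-structures under the additional assumption of finite Assouad–Nagata dimension. The theorems of [FO] and of Kasparov and Skandalis [KS] require bounded errors, and Yu's theorem [Yu] requires a coarse embedding into Hilbert space. According to [OA], injectivity of coarse assembly can fail even in bounded geometry.

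### New results

**Theorem A.** *Let X be an unbounded proper metric space.*

1. *The following are equivalent:*
   - *(i) X is coarsely homotopy equivalent to an open cone;*
   - *(ii) the identity of X factors through an open cone up to coarse homotopy;*
   - *(iii) X has a proper expanding combing of controlled length.*
2. *If X has any proper expanding combing H, then X is widely homotopy equivalent to an open cone 𝒪M, and X satisfies the coarse Baum–Connes conjecture.*
3. *If H is coherent, one can take M=∂_H X. If H also has controlled length, the equivalence is a coarse homotopy equivalence.*

The combing of a coarsely convex space has controlled length by the third axiom of coarse convexity, and its corona is the ideal boundary [FO, §8]. So part 3 contains the theorem of Fukaya and Oguni.

The extension is strict even for surfaces. The meridians of a paraboloid of revolution form a coherent expanding combing of controlled length. The paraboloid is not coarsely convex, since it satisfies no quadratic isoperimetric inequality.

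Part 3 also answers the question of Engel and Wulff. Part 2 upgrades their injectivity theorem to an isomorphism and replaces coherence by properness.

**Theorem B.** *Let X be an unbounded proper asymptotically CAT(0) metric space.*

1. *There are a compact metric space ∂X and a coarse map* log*: X→𝒪∂X inducing an isomorphism on coarse K-homology. The coarse assembly map of X is split injective.*
2. *Every discrete group G acting properly and cocompactly by isometries on X has a dual Dirac morphism. Hence its Baum–Connes assembly map is split injective for all coefficients, and G satisfies the Novikov conjecture.*

We assume no bound on dimension and no rate for the sublinear error. Part 1 does not require bounded geometry, and G may have torsion. In this generality we do not claim that log is a coarse homotopy equivalence, or that assembly is surjective.

By Wenger's theorem [We], a proper geodesic space is asymptotically CAT(0) if loops of length at most ℓ bound Lipschitz discs of area at most (1/(4π)+o(1))ℓ² as ℓ→∞. So the Novikov conjecture holds for every closed Riemannian manifold whose universal cover has this property.

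The slowed exponential and logarithm of §2 come from [HR2]. The use of inverse sequences in §3 follows the practice of proper homotopy theory [EH]. The main new tool is the radial projection of §5, whose Lipschitz constant is independent of dimension. It was suggested by Lindenstrauss's use of uniform convexity to construct uniformly continuous retractions [Li].

## 2. A criterion for being a cone

A *net* is a coarsely dense subset whose balls are finite. We use two known facts.

**(F1)** For every compact metric space M, the coarse assembly map of 𝒪M is an isomorphism. So is the transgression KX_\*(𝒪M)→K̃_{\*−1}(M). See [HR2] and [FO, §6].

**(F2)** Widely homotopic maps agree on KX_\* and on the K-theory of Roe algebras.

To see (F2), pass to nets, restrict the homotopy to integer times, and extend affinely. For each R this gives a continuous proper homotopy P_R(X)×[0,∞]→P_S(Y) of Rips complexes, with uniformly controlled slices. K-homology is invariant under proper homotopy. The K-theory of Roe algebras is invariant under continuous proper homotopies with uniformly controlled slices [HR1].

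A *gauge* is a concave, nondecreasing, unbounded, 1-Lipschitz function τ: [0,∞)→[0,∞) with τ(0)=0. Gauges are closed under composition, and they satisfy

τ(t′)−τ(t) ≤ (t′−t)τ(t)/t for t′ ≥ t > 0. (2.1)

Given countably many functions tending to infinity, some gauge is eventually below each of them. "Sufficiently slow" means eventually below a suitable function tending to infinity.

A map is *c-continuous* if every point has a neighbourhood whose image has diameter at most c. A map on M×[0,∞)×[0,1] is *asymptotically continuous* if, for each ε>0, it is ε-continuous where the middle coordinate is large. A map λ has *vanishing variation* if, for each R, the diameter of λ(B(x,R)) tends to 0 as |x|→∞.

**Lemma 1.** *Let λ: X→M have vanishing variation. Let e: M×[0,∞)→X be c-continuous for some c, with |e(ξ,t)|→∞ uniformly as t→∞. Suppose that:*

*(a) for all sufficiently slow gauges τ, the map x↦e(λx,τ(|x|)) is widely homotopic to the identity;*

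*(b) there is an asymptotically continuous Γ: M×[0,∞)×[0,1]→M with Γ(ξ,t,0)=λe(ξ,t) and Γ(ξ,t,1)=ξ.*

*Then there are coarse maps* log*: X→𝒪M and* exp*: 𝒪M→X such that* exp∘log *is widely homotopic to the identity and* log∘exp *is coarsely homotopic to the identity.*

*Proof.* Choose a gauge σ such that σ(|x|)·diam λ(B(x,R)) is bounded for each R∈ℕ. Then

log x = (σ(|x|), λx) (2.2)

is a coarse map.

By compactness and Lebesgue numbers, there are a positive nonincreasing function δ(T) and a function ε(T)→0 with the following property. If two arguments are δ(T)-close and one has time coordinate T, then their e-images are c-close, respectively their Γ-images are ε(T)-close.

Choose τ slow enough for (a), and so slow that (1+τ(t))/t = o(δ(τ(t))). Put exp(t,ξ)=e(ξ,τ(t)), with any choice of ξ at the apex. By (2.1), a bounded change of (t,ξ) in the cone changes (ξ,τ(t)) by O((1+τ(t))/t). So exp is controlled, and it is clearly proper. Hypothesis (a), applied to the gauge τ∘σ ≤ τ, handles exp∘log.

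Write log exp(t,ξ) = (s(t,ξ), Γ(ξ,τ(t),0)). Choose a gauge κ such that κ(t) ≤ s(t,ξ) and κ(t)ε(τ(t)) ≤ 1 for large t. The same estimate as for exp shows that

((t,ξ),u) ↦ (κ(t), Γ(ξ,τ(t),min(1,u/t)))

is a coarse homotopy.

Its two ends arise from log∘exp and from the identity by lowering the radial coordinate to κ(t), outside a bounded set. Lowering a coarse map (s,η) in this way is a coarse homotopy, namely (max(κ,s−u),η). ∎

## 3. Proof of Theorem A

Let H be a proper expanding combing, with expansion constant D. All hypotheses, and the combing corona, are preserved on passing to a net; see [EW]. So assume that balls in X are finite. Write H_t=H_{⌊t⌋} and H_∞=id.

### 3.1. The space M

Choose increasing sequences r_k, n_k of integers, in the order r₁,n₁,r₂,n₂,…. Put U_k={x : |x| ≥ r_k} and a_k=H_{n_k}. We require:

- **(S1)** For t ≥ n_k, the map H_t preserves U_k and is the identity off U_k.
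- **(S2)** If x∈U_{k+1} and d(x,x′) ≤ 3D+k, then d(a_kx,a_kx′) ≤ D.
- **(S3)** r_{k+1} ≥ r_k+k, and H_uH_vH_w(a_kX) misses U_{k+1} for all u,v,w∈[0,∞].

Condition (S1) holds for large n_k: properness handles the points outside some ball, and H_t is eventually the identity on that ball. Conditions (S2) and (S3) hold for large r_{k+1}, because H is expanding and controlled and a_kX is bounded.

Let Ω be the compact space of sequences z with z_k=a_kz_{k+1} for all k. It is closed in the product of the finite sets a_kX. Let Ω_∞ be the closed subset on which z_k∈U_k for all k. On Ω_∞ put

V_k={(z,z′) : d(z_k,z′_k) ≤ D}.

By (S2), V_{k+1}∘V_{k+1}∘V_{k+1}⊂V_k. So the V_k form a base of the uniformity of a pseudometric bounded by 1. This pseudometric is continuous, so its metric quotient M is compact. Choose a representative z^ξ of each ξ∈M.

For y∈U_k and j<k, put y^{(j)}=a_j⋯a_{k−1}y∈U_j. By (S2):

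if y,y′∈U_k and d(y,y′) ≤ 3D+k−1, then d(y^{(j)},y′^{(j)}) ≤ D for all j<k. (3.1)

For fixed j, the finite nonempty sets a_j⋯a_{k−1}(U_k) decrease with k. By König's lemma they stabilise at {z_j : z∈Ω_∞}. Hence there are a nondecreasing sequence j(k)→∞, with j(k)<k, and maps p_k: U_k→Ω_∞ with p_k(y)_j=y^{(j)} for j ≤ j(k).

Each x∈X defines x̂∈Ω by x̂_k=a_ka_{k+1}⋯a_lx for l large. By (S1), x̂_k∈U_k if x∈U_k, and x̂_k=x otherwise. Define λ(x)∈M as the class of p_k(x̂_k) for x∈U_k∖U_{k+1}, and arbitrarily off U₁.

Write ≈ when the distance in M tends to 0 as k→∞, uniformly in the other variables. By (3.1) and the definitions,

p_k(y)≈p_k(y′) for y,y′∈U_k with d(y,y′) bounded, (3.2)

p_{k+1}(y)≈p_k(a_ky), p_k(z_k)≈z, λ(x)≈p_k(x̂_k), (3.3)

where in (3.3) y∈U_{k+1}, z∈Ω_∞ and x∈U_k.

*The maps x↦x̂_k are uniformly controlled, and λ has vanishing variation.* To see this, let d(x,x′) ≤ R, and let l be maximal with x,x′∈U_l. Discarding finitely many pairs, we may assume l is large compared with R. Then neither point lies in U_{l+2}. So

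x̂_j=x for j ≥ l+2, x̂_{l+1}=a_{l+1}x, x̂_l=a_la_{l+1}x,

and likewise for x′. These coordinates differ by an amount bounded in terms of R. Now (3.1) handles the lower coordinates, and (3.2) and (3.3) handle λ.

### 3.2. The map e and condition (a)

Put t₁=0 and t_{k+1}=t_k+n_{k+2}−n_k. For z∈Ω and t∈[t_k,t_{k+1}], set

J_t(z)=H_{n_k+t−t_k}(z_{k+1}).

By (S1) and (S3), this path runs from z_k to z_{k+1}. Define e(ξ,t)=J_t(z^ξ). Since H is controlled, e is c-continuous for some c. It takes values in U_k for t ≥ t_k.

The map (x,t)↦J_t(x̂) is controlled. For t ≥ t_k its value lies in U_k if x∈U_k, and equals x otherwise. So for every gauge τ, the map (x,u)↦J_{τ(|x|)+u}(x̂) is a wide homotopy ending at the identity.

For x∈U_k, the coordinates of x̂ and z^{λx} up to j(k) are D-close. So for slow τ the initial map of this homotopy is close to e(λx,τ(|x|)). This proves (a).

### 3.3. Condition (b)

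Fix k, and write z=z^ξ and N=n_{k+2}. On the cube [n_k,N]³ define

Q(u,v,w)=H_uH_vH_w z_{k+1}∈U_k.

Put v_k(s)=(1−s)n_k+sn_{k+1}. Map the boundary of the rectangle [t_k,t_{k+1}]×[0,1] into the cube as follows. The values of Q are computed from (S1) and (S3).

| Edge | Path in the cube | Value of Q |
|---|---|---|
| bottom | (n_k, n_{k+1}, n_k+t−t_k) | x̂_k, where x=e(ξ,t) |
| left | (v_k(s), n_{k+1}, n_k) | H_{v_k(s)} z_k |
| right | (n_k, v_{k+1}(s), N) | a_k H_{v_{k+1}(s)} z_{k+1} |
| top | (n_{k+1},n_{k+1},n_k)→(N,N,n_k)→(N,N,N)→(n_k,N,N) | H_{w(t)} z_{k+1} |

The top path is polygonal. Along it, the continuous function w(t) first stays at n_k, then rises to N, then returns to n_k.

The cube is convex, so this boundary map extends continuously to the rectangle, independently of ξ. Compose the extension with p_k∘Q. On top of this rectangle place a second one, carrying the map

(t,s) ↦ p_k(H_{(1−s)w(t)+sn_k} z_{k+1}).

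On its vertical edges and its top edge, this map equals p_k(z_k).

Locally in (ξ,t,s), the argument of p_k varies by an amount bounded independently of k. By (3.2), both pieces are therefore ε_k-continuous, with ε_k→0. By (3.3), up to errors tending to zero:

- the pieces for k and k+1 agree on their common edges;
- the lowest edge is λe(ξ,t);
- the highest edge is ξ.

Choose either value on common edges, and use the exact values λe(ξ,t) and ξ at the bottom and top. The result is an asymptotically continuous Γ, which proves (b).

Lemma 1, (F1) and (F2) now give part 2.

### 3.4. Proof of part 1

Suppose H has controlled length. For each gauge τ, the map f_τ(x)=H_{τ(|x|)}x is coarsely homotopic to the identity, through H_{τ(|x|)+u}x. Also |f_τx|=O(τ(|x|)).

Let h be a wide homotopy between maps f,g defined on X, with length function T. For slow τ we have T(f_τx) ≤ |x|+const. Then h(f_τx,u) is a coarse homotopy from f∘f_τ to g∘f_τ. Thus widely homotopic maps on X are coarsely homotopic. This proves (iii)⇒(i), and also the last assertion of part 3.

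The implication (i)⇒(ii) is trivial. Assume (ii). Take coarse maps f=(s,η): X→𝒪M and g: 𝒪M→X, and a coarse homotopy h from g∘f to the identity, with length function T. Put

Hₙx=g(n,η(x)) for n ≤ s(x), and Hₙx=h(x,n−s(x)) for n ≥ s(x).

Both formulas are controlled, and both stay near gf(x) when |n−s(x)| is bounded. So H is controlled. It is proper, and it has controlled length s+T.

Fix n and R, and let |x|→∞ with d(x,x′) ≤ R. Then s(x)→∞ and d(ηx,ηx′)→0. So (n,ηx) and (n,ηx′) are eventually 1-close, and H is expanding. Finally, a bounded change makes the path of o=g(apex) constant. This proves (iii).

### 3.5. Proof of part 3

By definition [EW], ∂_H X is the corona of the algebra C_H(X) of bounded functions f of vanishing variation such that f∘Hₙ→f uniformly.

Take D at least as large as the coherence constant. Then d(x̂_k,a_kx) ≤ 2D, by descending induction on k. Indeed, the two points coincide if x∉U_{k+1}. Otherwise (S2) puts x̂_k within D of a_ka_{k+1}x, which is within D of a_kx.

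With (3.1) this gives the following criterion, for sequences x_i,x′_i→∞:

d(λx_i,λx′_i)→0 ⇔ sup_k limsup_i d(a_kx_i,a_kx′_i)<∞. (3.4)

For z∈Ω_∞, coherence makes a_kz_k and z_k D-close. So λ(z_k)≈p_k(z_k)≈z. Hence the algebra 𝒜=C₀(X)+λ\*C(M) defines a compactification of X with corona M. We show that 𝒜=C_H(X).

Let f∈𝒜, and suppose |f(H_{m_i}x_i)−f(x_i)| ≥ ε with m_i→∞. Then x_i→∞, and x′_i=H_{m_i}x_i→∞ by properness. Coherence and (3.4) give a contradiction. Since f has vanishing variation, f∈C_H(X).

Conversely, let f∈C_H(X), and let x_i,x′_i→∞ satisfy the conditions in (3.4), with supremum less than c. For each k,

limsup_i |f(x_i)−f(x′_i)| ≤ 2‖f−f∘a_k‖ + sup{|f(y)−f(y′)| : y,y′∈U_k, d(y,y′) ≤ c}.

The right side tends to 0 as k→∞. So f extends continuously to X∪M, and f∈𝒜. ∎

## 4. Rips complexes of asymptotically CAT(0) spaces

From now on X is as in Theorem B, and the notation of §3 is no longer in force. Replace X by a net; for part 2, take a G-orbit. This does not change the asymptotic cones.

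**Lemma 2.** *Fix Λ. Given x,x′ with d(x,x′) ≤ Λρ and t∈[0,1], there is m∈X such that every z with d(x,z) ≤ Λρ satisfies*

d(z,m)² ≤ (1−t)d(z,x)² + t·d(z,x′)² − t(1−t)d(x,x′)² + o(ρ²), (4.1)

d(z,m) ≤ (1−t)d(z,x) + t·d(z,x′) + o(ρ). (4.2)

*The errors are uniform in x, x′, z and t as ρ→∞.*

*Proof.* Otherwise there are ε>0, ρ_i→∞ and x_i,x′_i,t_i such that, for every m, some z violates (4.1) by ερ_i². Take the asymptotic cone with base points x_i and scales ρ_i. Let [m_i] be the point with parameter lim t_i on the geodesic from [x_i] to [x′_i]. The violating points z_i for the m_i contradict the CAT(0) inequality in the cone.

Inequality (4.2) follows from (4.1) and d(x,x′) ≥ |d(z,x)−d(z,x′)|. ∎

For t=1/2 we call m an *approximate midpoint*.

Let 𝒫 be the set of finitely supported functions φ: X→[0,1] with max φ=1, with the **supremum norm**. Write diam φ for the diameter of the support, and put P_s={φ : diam φ ≤ s}. Dividing φ by its sum identifies P_s with the usual, locally finite, Rips complex. Continuity on 𝒫 will mean continuity on every P_s. We join φ to ψ by the path

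φ ∗_t ψ = max( min(1,2−2t)φ, min(1,2t)ψ ), 0 ≤ t ≤ 1.

Fix the constants

δ=10⁻³, ε₀=10⁻⁷, A=12/ε₀, L=2A.

For F: X→ℝ tending to +∞ at infinity, define

S(F) = (1−(F−min F)/ε₀)₊ ∈ 𝒫.

Its support is {F<min F+ε₀}. If |F−F′| ≤ b on the supports of S(F) and S(F′), then

‖S(F)−S(F′)‖ ≤ 2b/ε₀. (4.3)

The next lemma is a quantitative form of the theorem of [VZ].

**Lemma 3.** *For large r there is a continuous retraction q: 𝒫→P_r, equivariant under isometries, such that* supp *qφ lies within distance 22·*diam *φ of* supp *φ.*

*Proof.* Let θ=19/20. For large ρ we construct an equivariant retraction R_ρ: P_ρ→P_{θρ} such that supp R_ρφ lies within ρ of supp φ. Rescale so that ρ=1. Put

κ = max{min(φ(x),φ(x′)) : d(x,x′)>θ}.

This is continuous in φ and vanishes exactly on P_θ. If κ>0, set ψ=min(1,φ/κ) and F(y)=max_w ψ(w)d(y,w)².

The function ψ equals 1 at two points more than θ apart, so F>1/5 everywhere. At an approximate midpoint of these two points, F ≤ 1−θ²/4+o(1). Hence F<θ² on supp S(F). So every point of supp S(F) is within θ of every w with φ(w) ≥ κ.

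Let y,y′∈supp S(F), let m be an approximate midpoint, and let w attain the maximum defining F(m). Both y and y′ are within 2 of w. So d(m,w)² ≤ 5, and therefore ψ(w) ≥ 1/25. By (4.1),

min F ≤ F(m) ≤ min F + ε₀ − d(y,y′)²/100 + o(1).

Thus d(y,y′)<θ.

It follows that max((φ−κ)₊, κS(F)) has support of diameter at most θ. Its maximum is at least 1/2. Divide by that maximum to obtain R_ρφ. This formula extends continuously by the identity where κ=0.

Now put s_j=rθ^{−j}, and define q=R_{s_1}∘⋯∘R_{s_j} on P_{s_j}. These definitions are compatible. If j ≥ 1 is minimal with φ∈P_{s_j}, the support moves by at most 20s_j ≤ 22·diam φ. ∎

Fix such an r and write P=P_r. There are two consequences.

First, the homotopy φ ∗_t qφ shows that the inclusion P_s→P_{45s} factors through P up to proper homotopy. Since q is a retraction, it follows that K_\*(P)≅KX_\*(X).

Second, let H be a finite group of isometries, and let χ be the indicator function of an H-orbit. Then q(φ ∗_t χ) contracts P equivariantly. So in the situation of Theorem B(2), P is a cocompact universal proper G-space.

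## 5. Radial projections

Fix a finite nonempty *base set* O⊂X, and put |y|=d(y,O). For ρ>0 and φ∈𝒫 define

g_w(y) = (1+(d(y,w)−|w|)/ρ)₊,

B_φ(y) = max_w φ(w)g_w(y),

F_φ(y) = |y|²/(2ρ²)+B_φ(y),

T_ρφ = S(F_φ).

In a CAT(0) space, with O a point and φ supported at a distant point w, the function F_φ is minimal at distance ρ along the geodesic from O to w. The map T_ρ is continuous in (ρ,φ) and equivariant under isometries preserving O.

Put

α(w,w′) = (d(w,w′)²−(|w|−|w′|)²)/(|w||w′|).

Call φ *narrow* if α ≤ 1/100 on all pairs in its support. Let W(ρ) be the finite complex of all φ with diam φ ≤ δρ that are supported in {ρ/2 ≤ |w| ≤ 2ρ}. Its elements are narrow.

**Lemma 4.** *The following hold for large ρ and all φ supported in {ρ ≤ |w| ≤ 6Lρ}.*

*(a) If φ is narrow, then T_ρφ∈W(ρ).*

*(b) If φ∈P, then every φ ∗_t T_ρφ is narrow. Moreover d(y,w) ≤ |w|−ρ+δρ for y∈*supp *T_ρφ and w∈*supp *φ.*

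*Proof.* Rescale so that ρ=1, and write F=F_φ. For o∈O we have |·|=d(o,·)+o(1). Choose w₀ with φ(w₀)=1, and put β(y,w)=|y|+d(y,w)−|w| ≥ 0. Then

F(y) ≥ 1/2+(|y|−1)²/2+β(y,w₀).

Let a be the maximum of α on the support of φ. Apply Lemma 2 to o and w₀ with t=1/|w₀|. Expanding (4.1), we obtain a point y₀ with |y₀| ≤ 1+o(1) and

d(y₀,w)² ≤ (|w|−1)²+a|w|+o(1) ≤ (|w|−1+√a)²+o(1)

for all w∈supp φ. So F(y₀) ≤ 1/2+√a+o(1). Every y∈supp T_ρφ therefore satisfies

(|y|−1)²/2+β(y,w₀) ≤ √a+ε₀+o(1). (5.1)

Since √a ≤ 1/10, we get ||y|−1|<1/2.

Let m be an approximate midpoint of y,y′∈supp T_ρφ. Apply (4.1) with z=o, and (4.2) with z∈supp φ. This gives

min F ≤ F(m) ≤ min F+ε₀−d(y,y′)²/8+o(1).

Since 8ε₀<δ², we get d(y,y′) ≤ δ. This proves (a).

In (b) we have a=o(1), and the support of φ has diameter o(1). So (5.1) gives ||y|−1| ≤ δ/2 and β(y,w) ≤ δ/2 for every w∈supp φ. This gives the distance bound, and in particular d(y,w) ≤ |w|. Factoring the numerator of α yields α(y,w) ≤ 2β(y,w)/|y| ≤ 2δ. With (a), this proves narrowness. ∎

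For p∈P put |p| = Σp(w)|w|/Σp(w) − r. This is continuous, and |p| ≤ |w| ≤ |p|+2r on supp p. For large ρ and |p| ≥ ρ, define recursively

Φ_ρ(p) = T_ρ(p ∗_t Φ_{Lρ}(p)), where t = min(1,(|p|/(Lρ)−4)₊). (5.2)

When t=0 this means T_ρp, so the recursion terminates. The result is continuous in (ρ,p).

We claim that Φ_ρ(p)∈W(ρ). By induction on the depth of the recursion, the argument of T_ρ in (5.2) is:

- p, if |p| ≤ 4Lρ;
- p ∗_t T_{Lρ}p, if 4Lρ ≤ |p| ≤ 5Lρ;
- an element of W(Lρ), if |p| ≥ 5Lρ.

Lemma 4(a) applies in each case; in the second we use Lemma 4(b) at scale Lρ.

The next lemma is the key estimate. Each step of the recursion costs a factor A, while the scale changes by the larger factor L. Primes refer to a second base set O′.

**Lemma 5.** *Let c ≥* diam*(O∪O′). There is C such that the following hold for large ρ.*

*(a) T_ρ is A-Lipschitz on 𝒫, and ‖T_ρφ−T′_ρφ‖ ≤ C/ρ.*

*(b) If p,p′∈P and* diam(supp *p* ∪ supp *p′) ≤ c, then ‖Φ_ρp−Φ′_ρp′‖ ≤ 2C/ρ whenever both are defined.*

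*Moreover, for all large ρ the map Φ_ρ has vanishing variation.*

*Proof.* Let ρ ≥ c. For any φ and any o∈O we have F_φ(o) ≤ 2. So the supports of all the T_ρφ and T′_ρφ lie in {|y| ≤ 4ρ}. On this set, 0 ≤ g_w ≤ 6 for **every** w. Hence |B_φ−B_ψ| ≤ 6‖φ−ψ‖ there. On the same set, changing O to O′ changes g_w and |y|²/(2ρ²) by O(1/ρ). Now (4.3) gives (a).

For (b), note that

B_{p∗_tψ} = max(min(1,2−2t)B_p, min(1,2t)B_ψ).

We have |B_p−B′_{p′}|=O(1/ρ), because p and p′ both have maximum 1 and their supports are close. The parameters t,t′ in (5.2) also differ by O(1/ρ). So, for suitable C, the quantity Δ(ρ)=‖Φ_ρp−Φ′_ρp′‖ satisfies

Δ(ρ) ≤ AΔ(Lρ)+C/ρ.

The first term on the right is absent if t=t′=0. Otherwise Φ_{Lρ}p and Φ′_{Lρ}p′ are both defined. Since A/L=1/2, iteration gives (b).

Finally, fix a large ρ. For each j, outside a bounded set we have

Φ_ρ = T_ρ∘T_{Lρ}∘⋯∘T_{L^{j−1}ρ}∘Φ_{L^jρ}.

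Given any c, apply (b) with O′=O at the scale L^jρ, for j large. The variation of Φ_ρ at distance c is then eventually at most A^j·2C/(L^jρ)=2^{1−j}C/ρ. Let j→∞. ∎

For large k put ρ_k=L^k, W_k=W(ρ_k), T_k=T_{ρ_k} and Φ_k=Φ_{ρ_k}. Let U_k be the full subcomplex of P on {|w| ≥ 6ρ_k}. We have maps

T_k: W_{k+1}→W_k, Φ_k: U_k→W_k, q: W_{k+1}→U_k,

and Φ_k=T_kΦ_{k+1} on U_{k+1}.

**Lemma 6.** *The map qΦ_{k+1} is homotopic to the inclusion U_{k+1}→U_k, and Φ_kq is homotopic to T_k: W_{k+1}→W_k. Both homotopies are equivariant under isometries preserving O.*

*Proof.* For the first, follow qΦ_ρ(p) as ρ increases linearly from ρ_{k+1} to |p|. Then follow q(T_{|p|}p ∗_t p), which ends at p.

Before q is applied, all supports have diameter at most 2δρ and lie in {|w| ≥ ρ/2}. In the second stage ρ=|p|, and this uses Lemma 4(b). By Lemma 3, the homotopy stays in U_k.

For the second, let φ∈W_{k+1}. The support of φ ∗_t qφ has diameter at most 45δρ_{k+1} and lies in {0.47ρ_{k+1} ≤ |w| ≤ 3ρ_{k+1}}. So φ ∗_t qφ is narrow. By Lemma 4(a), T_k(φ ∗_t qφ) is a path in W_k from T_kφ to T_kqφ. By (5.2), T_kqφ=Φ_kqφ. ∎

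## 6. The boundary and the proof of Theorem B

Let Y_k be obtained by attaching P to W_k along Φ_k: U_k→W_k. It is compact and metrizable, since P∖U_k is relatively compact. The identity of P and the map T_k induce a map Y_{k+1}→Y_k. Define the inverse limits

Z = lim Y_k, ∂X = lim (W_k,T_k).

Then Z is compact and metrizable, and Z=P⊔∂X with P open. A sequence p_i→∞ in P converges to (φ_k)∈∂X exactly when Φ_k(p_i)→φ_k for all k. We do not need P to be dense in Z.

**Proposition 7.**

*(a) Continuous functions on Z have vanishing variation on P.*

*(b) The space Z is canonically independent of O. The isometry group of X acts on Z, extending its action on P.*

*(c) For every finite group H acting isometrically on X, the map K\*_H(point)→K\*_H(Z) is an isomorphism.*

*Proof.* (a) Functions pulled back from the Y_k are dense in C(Z). Outside a compact subset of P, such a function factors through Φ_k. Apply Lemma 5.

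(b) We use a shadowing argument. Let (φ_k)∈∂X. For fixed k, consider the sequence T′_k⋯T′_{l−1}φ_l for l ≥ k, starting with φ_k. By Lemma 5(a), consecutive terms differ by at most

A^{l−k}C/ρ_l = 2^{k−l}C/ρ_k.

For large k, the terms with l>k lie in W′_k, by Lemma 4(a). Their limits φ′_k therefore define a point of the boundary for O′, with

‖φ_k−φ′_k‖ ≤ 2C/ρ_k for large k. (6.1)

There is only one such point, even if we allow any bound O(1/ρ_k). Indeed, two of them would differ at level k by at most A^{l−k}·O(L^{−l}) for all large l.

Extend this map of boundaries by the identity on P. To check continuity, suppose z_i→(φ_k)∈∂X. Every limit point of the images satisfies (6.1). For terms in ∂X this follows from (6.1) itself, and for terms in P it follows from Lemma 5(b). By uniqueness and compactness, the images converge to (φ′_k).

Uniqueness also shows that these comparison maps compose correctly, so they are homeomorphisms. They are natural under isometries. An isometry g carries the space for O to the space for gO, and we compose this with the comparison map. This defines the action.

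(c) By (b) we may take O to be an H-orbit. Everything in §5 is then H-equivariant. Let RK\*_H denote representable equivariant K-theory, which equals K\*_H on compact spaces. The inclusion U_k⊂P is an equivariant cofibration, so there are compatible Mayer–Vietoris sequences

⋯ → K\*_H(Y_k) → RK\*_H(P)⊕K\*_H(W_k) → RK\*_H(U_k) → ⋯.

Take the direct limit over k. By Lemma 6, the map colim K\*_H(W_k)→colim RK\*_H(U_k) is an isomorphism. By continuity of K-theory on compact spaces,

K\*_H(Z) = colim K\*_H(Y_k) ≅ RK\*_H(P).

Since P is H-equivariantly contractible, (c) follows. ∎

### Proof of Theorem B(1)

By Proposition 7(c) and the universal coefficient theorem, the reduced K-homology of Z vanishes. So the boundary map

KX_\*(X) = K_\*(P) → K̃_{\*−1}(∂X)

is an isomorphism.

Give Z a metric of diameter at most 1. For a vertex x∈X⊂P, let λ(x) be a nearest point of ∂X. Then d_Z(x,λx)→0 as |x|→∞. By Proposition 7(a), λ has vanishing variation. Define the coarse map log by (2.2).

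After a bounded change, log takes values in a net of the cone and induces a simplicial map from P to a Rips complex of that net. This map extends continuously by the identity of ∂X. Hence the isomorphism above is log_\* followed by the transgression of 𝒪∂X. By (F1), log_\* is an isomorphism on KX_\*.

Finally, naturality of assembly gives log_\*∘μ_X = μ_{𝒪∂X}∘log_\*. The right side is an isomorphism by (F1), so μ_X is split injective. ∎

### Proof of Theorem B(2)

We use the following criterion of Emerson and Meyer. It is the main theorem of [EM2] combined with [EM1, Lemma 28 of the arXiv version].

Let P be a cocompact universal proper G-space, and let 𝕂_G be the algebra of compact operators on ℓ²ℕ⊗ℓ²G, with multiplier algebra ℳ(𝕂_G). Let 𝔠̄ be the G-algebra of bounded norm-continuous functions f: P→ℳ(𝕂_G) of vanishing variation such that all differences f(x)−f(y) are compact. Then G has a dual Dirac morphism provided that the boundary map

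K^top_{\*+1}(G; 𝔠̄/C₀(P,𝕂_G)) → K^top_\*(G; C₀(P,𝕂_G)) (6.2)

is surjective.

We verify this by the method used in [EM2] for contractible compactifications. Let

𝔅 = C(Z,𝕂_G)+ℳ(𝕂_G),

where the second summand consists of constant functions on Z. This is a G-algebra by Proposition 7(b). By Proposition 7(a), restriction to P defines a G-homomorphism 𝔅→𝔠̄. It is the identity on the ideal C₀(P,𝕂_G).

Let H⊂G be finite. The inclusion ℳ(𝕂_G)→𝔅 restricts to 𝕂_G→C(Z,𝕂_G), which is an isomorphism on H-equivariant K-theory by Proposition 7(c). It induces the identity on the quotients by these ideals. The five lemma and an Eilenberg swindle give

K_\*(𝔅⋊H) ≅ K_\*(ℳ(𝕂_G)⋊H) = 0.

This holds for all finite H, so K^top_\*(G;𝔅)=0 by the going-down principle [CEO]. The inclusion C₀(P,𝕂_G)→𝔠̄ factors through 𝔅, and therefore induces zero on K^top_\*(G;–). By exactness, (6.2) is surjective.

Thus G has a dual Dirac morphism. Split injectivity with coefficients and the Novikov conjecture are the standard consequences [EM1, EM2]. ∎
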